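# Optimal regularity of supercanonical currents on minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a projective klt pair such that $K_X+\Delta$ is semiample; by the recent proof of the Abundance conjecture, this only means that it is nef. We prove that the supercanonical metric on $K_X+\Delta$ is of class $C^{1,1}$ on the whole of any resolution of $X$. The supercanonical potentials of the ample perturbations $K_X+\Delta+\varepsilon A$ are bounded in $C^{1,1}$ and converge uniformly at the rate $\varepsilon$, and the Narasimhan–Simha potentials converge uniformly at the rate $1/m$. We also prove $C^{1,1}$ regularity on the ample locus of an arbitrary big class, and show that $C^2$ regularity fails.

## 1. Introduction

The Abundance conjecture, now a theorem [OAI26a], says that a nef adjoint divisor $K_X+\Delta$ on a projective klt pair is semiample. Such a divisor therefore carries many semipositive metrics. The supremum of those whose associated measure has mass at most one is the *supercanonical metric* of Tsuji [Tsu11] and Berman–Demailly [BD12]. It is a birational invariant, and it goes back to a construction of Narasimhan and Simha [NS68].

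Lazić [Laz24] proposed to approach abundance through the behaviour of these metrics on $K_X+\Delta+\varepsilon A$ as $\varepsilon\downarrow0$, with $A$ ample. His questions on their multiplier ideals are answered by [OAI26a, OAI26b]; see also [CP26]. Much less is known about the metrics themselves. For big $K_X+\Delta$, Berman and Demailly obtained a modulus of continuity of logarithmic type away from an analytic subset. Lazić proved weak convergence as $\varepsilon\downarrow0$, and continuity off the non-nef locus for each small $\varepsilon>0$. The closest recent result is [ZB26], which proves $C^{1,1}$ regularity for the analogous kernel on domains in $\mathbb C^n$ by a study of its extremal potentials. None of these estimates is uniform as the positivity degenerates, or reaches the singularities of the canonical model.

In this paper we obtain the optimal estimate, uniformly in $\varepsilon$ and with no exceptional set. We do not give a new proof of abundance: semiampleness is an input.

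**Notation.** Let $Y$ be a compact complex manifold with a hermitian form $\omega$ and a smooth volume form $dV$. A measure $\nu=g\,dV$ is *admissible* if $g^{1+\eta}$ and $g^{-\eta}$ are integrable for some $\eta>0$. This covers the volume forms of [Laz24] and the measures attached to klt pairs. For a smooth closed real $(1,1)$-form $\alpha$ with pseudoeffective class and $\varepsilon\geq0$, set
$$\mathcal S_\varepsilon:=\Big\{\varphi\in\operatorname{PSH}(Y,\alpha+\varepsilon\omega)\ \Big|\ \int_Ye^{2\varphi}d\nu\leq1\Big\},\qquad \Phi_\varepsilon:=\sup_{\varphi\in\mathcal S_\varepsilon}\varphi .$$
Then $\Phi:=\Phi_0$ is the supercanonical potential. If $\alpha$ is the curvature of a hermitian $\mathbb Q$-line bundle $L$, the Narasimhan–Simha potentials are
$$\Phi^{(m)}:=\sup\Big\{\tfrac1m\log|\sigma|\ \Big|\ \sigma\in H^0(Y,mL),\ \int_Y|\sigma|^{2/m}d\nu\leq1\Big\}.$$

### The first main result

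**Theorem A.** *Let $(X,\Delta)$ be a projective klt pair such that $\Delta$ is a $\mathbb Q$-divisor and $K_X+\Delta$ is semiample. Let $Y\to X$ be a projective resolution, and let $\alpha$ be the curvature of a smooth metric on the pullback $L$ of $K_X+\Delta$. Let $\omega$ be a Kähler form and $\nu$ an admissible measure on $Y$. Then there exist $C>0$ and a positive integer $m_0$ such that for all $\varepsilon\in[0,1]$ and all positive multiples $m$ of $m_0$:*

*(a) $0\leq\Phi_\varepsilon-\Phi\leq C\varepsilon$ on $Y$,*

*(b) $\|\Phi_\varepsilon\|_{C^{1,1}(Y)}\leq C$; in particular, $\Phi\in C^{1,1}(Y)$,*

*(c) $0\leq\Phi-\Phi^{(m)}\leq C/m$ on $Y$,*

*(d) a section which computes $\Phi^{(m)}(y)$ has no zero within distance $1/C$ of $y$.*

Thus on a smooth minimal model the supercanonical current has bounded coefficients everywhere. This is better than the behaviour of Kähler–Einstein currents: on a minimal surface of general type, the Kähler–Einstein potential is not differentiable along a $(-2)$-curve. Example 5.2 shows that $C^{1,1}$ cannot be replaced by $C^2$.

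Every projective klt pair with rational boundary and pseudoeffective adjoint divisor has a good minimal model [OAI26a, OAI26c]. The following therefore applies to all such pairs.

**Corollary 1.1.** *Let $(X,\Delta)$ be a projective klt pair with rational boundary and with a good minimal model $(X',\Delta')$. On a common resolution $Y$, write the pullback $L$ of $K_X+\Delta$ as $L\sim_{\mathbb Q}L'+N$, where $L'$ is the pullback of $K_{X'}+\Delta'$ and $N\geq0$ is exceptional over $X'$. Then $\Phi$ is the sum of $\log|s_N|$ and a function in $C^{1,1}(Y)$, and $\Phi-C/m\leq\Phi^{(m)}\leq\Phi$ for all sufficiently divisible $m$.*

The equality of the supercanonical metric with the limit of the Narasimhan–Simha metrics was put forward as a strong form of abundance in [Tsu11] and [BD12, Section 5]. Corollary 1.1 gives it at every point, with a uniform rate.

### The second main result

The regularity in Theorem A comes from a criterion which needs neither projectivity nor bigness.

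**Theorem B.** *Let $Y$ be a compact complex manifold and let $\alpha,\omega,\nu$ be as in the Notation. Assume that on an open set $\Omega$ we have $\Phi_\varepsilon\leq\Phi+M\varepsilon$ for all $\varepsilon>0$. Then for each $x\in\Omega$ there is a unique $\varphi_x\in\mathcal S_0$ with $\varphi_x(x)=\Phi(x)$, and:*

*(a) $\alpha+dd^c\varphi_x$ vanishes on the ball of radius $e^{-C(1+M)}$ around $x$,*

*(b) $\Phi\in C^{1,1}_{\rm loc}(\Omega)$, and $\Phi$ and its derivatives of order at most two are bounded by $e^{C(1+M)}$.*

*The constant $C$ depends only on $Y,\omega,\nu$ and on a bounded set of smooth forms containing $\alpha$. If $\alpha+dd^c\psi$ is a Kähler current with analytic singularities, then the hypothesis holds locally on $\{\psi>-\infty\}$, and $|\nabla^2\Phi|\leq C'e^{-C'\psi}$ for some $C'$.*

For big classes this is the compact counterpart of [ZB26], whose results we do not use.

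We explain the strategy. If a current has mass near $x$, then a small piece of it can be traded for a peak at $x$, at a bounded cost in positivity (Theorem 4.1). The hypothesis of Theorem B says that this cost is affordable, so an extremal current has no mass near $x$. Strict convexity of the exponential then gives regularity.

The main difficulty is Theorem A(a) over the singular points of the canonical model, where there is no positivity to spend. We treat it in Theorem 7.1. We rescale a potential until its mass near the singular point is small, remove its pluriharmonic part, and pass to a limit. The klt condition then turns bounds on values of sections into bounds on their jets, and these contradict Theorem 4.1.

We use Demailly's gluing [Dem92], the $L^p$ extension argument of [BP10] and the convexity argument of Berndtsson–Lempert [BL16]. Extremal sections and their jets are also tested against $L^2$ constructions in [OAI26b, CP26], in order to control Lelong numbers.

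**On the organisation of the paper.** Part 1 collects the tools. Part 2 proves Theorem B, and Part 3 proves Theorem A.

# Part 1. Preliminaries

## 2. Preliminaries: pluripotential theory

Manifolds are connected, and $dd^c=\frac i\pi\partial\bar\partial$. The letter $C$ denotes a constant which may change from line to line.

### 2.1. Quasi-psh functions

On a compact manifold of dimension $n$ we fix finitely many charts with image $B(0,4)\subseteq\mathbb C^n$ whose unit balls cover it. Balls $B(x,r)$ are taken in any of these charts in which $|x|<1$.

For a closed positive $(1,1)$-current $T$, let $\vartheta(T,x,r)$ be its trace mass on $B(x,r)$ divided by the volume of a ball of radius $r$ in $\mathbb C^{n-1}$. It decreases to the Lelong number as $r\downarrow0$. If the potential of $T$ is finite at $x$, then $\vartheta(T,x,r)$ is the average, over the complex lines through $x$, of the mass of the restriction of $T$ to the disc of radius $r$.

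We use the usual compactness properties of quasi-psh functions, and the following two facts. Let $u_j\to u$ in $L^1_{\rm loc}$, where the $dd^cu_j$ are bounded from below by a fixed form.

* **(H)** The $u_j$ are locally uniformly bounded from above, and $\limsup u_j(x_j)\leq u(x)$ whenever $x_j\to x$.
* **(S)** If the Lelong numbers of $u$ on a compact set are at most $1/(2q)$, with $q\geq1$, then $e^{-2u_j}\to e^{-2u}$ in $L^q$ near that set. This is Skoda's lemma together with [DK01, Theorem 0.2].

### 2.2. Extension theorems

**Theorem 2.1** ([OT87, BP10]). *Let $\Omega\subseteq\mathbb C^N$ be a bounded convex domain, $\Lambda$ an affine subspace, $\psi$ a psh function on $\Omega$ and $p\in\{1,2\}$. Every holomorphic function $f$ on $\Omega\cap\Lambda$ with $I:=\int_{\Omega\cap\Lambda}|f|^pe^{-\psi}<\infty$ has a holomorphic extension $F$ with $\int_\Omega|F|^pe^{-\psi}\leq CI$. The constant depends only on $N$ and the diameter of $\Omega$.*

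We recall how $p=1$ follows from $p=2$. After shrinking $\Omega$ and smoothing $\psi$, there is an extension $F_0$ with finite weighted $L^1$ norm $I_0$. The case $p=2$ with weight $\psi+\log|F_0|$ and the Cauchy–Schwarz inequality give an extension with norm at most $(CI\cdot I_0)^{1/2}$. One iterates and passes to the limit.

**Theorem 2.2** ([Laz24, Theorem 13.1]). *Let $Y$ be a projective manifold with a Kähler form $\omega$, let $c>0$, and let $A$ be a sufficiently large multiple of an ample line bundle, with a smooth metric. There exists $C$ such that for every hermitian line bundle $M$ with curvature $\beta$, every $\Psi\in\operatorname{PSH}(Y,\beta+c\omega)$ and every $y$ with $\Psi(y)>-\infty$, there is $\tau\in H^0(Y,M+A)$ with*
$$|\tau(y)|=e^{\Psi(y)},\qquad\int_Y|\tau|^2e^{-2\Psi}dV\leq C .$$

### 2.3. Admissible measures

Let $\nu$ be admissible and let $\mu\leq C\nu$ be a probability measure. The inequalities of Jensen and Hölder give, for $p>0$,
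$$\int w\,d\mu\leq\frac1p\Big(C+\log\int e^{pw}dV\Big).\tag{1}$$

**Lemma 2.3.** *Let $f\colon Y\to Z$ be a surjective morphism of projective manifolds.*

*(a) If $\nu$ is admissible on $Y$, then so are $f_*\nu$ and $e^{2u}\nu$ for quasi-psh $u$.*

*(b) If $f$ is birational, the lift of an admissible measure on $Z$ is admissible.*

*Proof.* The claim on $e^{2u}\nu$ follows from Skoda's lemma. Let $d$ be the relative dimension, let $\omega$ be Kähler, and write $\omega^d\wedge f^*dV_Z=J\,dV_Y$. Locally $J$ is comparable to a sum of squared moduli of holomorphic functions. Hence it is bounded and a negative power of it is integrable. This gives (b) by Hölder's inequality.

Let $\nu=g\,dV_Y$. The measure $f_*(J\,dV_Y)$ is a constant multiple of $dV_Z$. For large $q$ with conjugate exponent $q'$ we get
$$\int|h\circ f|\,g\,dV_Y\leq C\|h\|_{L^q(Z)}\,\|gJ^{-1/q}\|_{L^{q'}(Y)} ,$$
and the last factor is finite. So $f_*\nu$ has a density $G\in L^{q'}$. Moreover $G(z)\geq C^{-1}\int_{Y_z}g\,\omega^d$. By Jensen's inequality $G(z)^{-\eta}\leq C\int_{Y_z}g^{-\eta}\omega^d$, which is integrable on $Z$. ∎

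## 3. Supercanonical currents

The normalised $\alpha$-psh functions are bounded in every $L^q(dV)$, hence in $L^1(\nu)$. By Jensen's inequality, the elements of $\mathcal S_0$ are uniformly bounded from above. By compactness, Fatou's lemma and (H), the function $\Phi$ is $\alpha$-psh, and if $\Phi(x)>-\infty$, the supremum at $x$ is attained by some $\varphi_x\in\mathcal S_0$; compare [Laz24, Lemma 6.1]. The measure
$$\mu_x:=e^{2\varphi_x}\nu\leq C\nu$$
has mass one. By Hölder's inequality, $\varepsilon\mapsto\Phi_\varepsilon(x)$ is concave.

If $\varphi,\varphi'\in\mathcal S_0$ both have mass one and $\Gamma^2:=\int(e^\varphi-e^{\varphi'})^2d\nu$, then $\int e^{\varphi+\varphi'}d\nu=1-\Gamma^2/2$. Therefore
$$\tfrac12(\varphi+\varphi')+\tfrac14\Gamma^2\in\mathcal S_0 .\tag{2}$$
In particular, $\varphi_x$ is unique.

**Definition 3.1.** If $\Phi(x)>-\infty$, the *deficit* of a quasi-psh function $\Psi$ at level $k>0$ is
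$$D_x(\Psi;k):=\int_Y(\Psi-k\varphi_x)\,d\mu_x-(\Psi-k\varphi_x)(x)\in(-\infty,+\infty].$$

**Lemma 3.2.** *Assume that $\Phi(x)>-\infty$.*

*(a) We have $D_x(\Psi;k)\geq0$ for $\Psi\in\operatorname{PSH}(Y,k\alpha)$.*

*(b) If $\Phi_\varepsilon(x)\leq\Phi(x)+M\varepsilon$ for all $\varepsilon>0$, then $D_x(\Psi;k)\geq-cM$ for $c\geq0$ and $\Psi\in\operatorname{PSH}(Y,k\alpha+c\omega)$.*

*(c) Conversely, if $D_x(\,\cdot\,;k)\geq-M$ on $\operatorname{PSH}(Y,k\alpha+\omega)$ for arbitrarily large $k$, then $\Phi_\varepsilon(x)\leq\Phi(x)+M\varepsilon$ for all $\varepsilon>0$.*

*Proof.* Set $w:=\Psi-k\varphi_x$. For $0<t\leq1/k$ the function $\varphi_x+tw$ is $(\alpha+tc\omega)$-psh, so
$$\Phi(x)+tw(x)-\tfrac12\log\int e^{2tw}d\mu_x\leq\Phi_{tc}(x).$$
We subtract $\Phi(x)$, divide by $t$ and let $t\downarrow0$. Since $(e^{2tw}-1)/2t$ decreases to $w$, this gives (a) and (b).

For (c), let $\varphi\in\mathcal S_{1/k}$. Jensen's inequality gives
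$$\int(\varphi-\varphi_x)\,d\mu_x\leq\tfrac12\log\int e^{2\varphi}d\nu\leq0.\tag{3}$$
The assumption applied to $k\varphi$ yields $\varphi(x)\leq\Phi(x)+M/k$. We conclude by concavity. ∎

**Remark 3.3.** Let $g\colon Y\to Z$ be a surjective morphism with connected fibres between projective manifolds. Then $\operatorname{PSH}(Y,g^*\alpha)=g^*\operatorname{PSH}(Z,\alpha)$, see [BEGZ10, proof of Proposition 1.12]. Hence the extremal function at $y$ for $(g^*\alpha,\nu)$ is the pullback of the one at $g(y)$ for $(\alpha,g_*\nu)$, and deficits are preserved by pullback. By Lemma 2.3 we may thus change smooth models freely.

# Part 2. Extremal currents on manifolds

## 4. A peak function theorem

**Theorem 4.1.** *Let $Y$ be a compact complex manifold with a hermitian form $\omega$. There exists $C$ with the following property. Let $\beta$ be a smooth closed real $(1,1)$-form, let $u\in\operatorname{PSH}(Y,\beta)$, and let $x$ be a point with $u(x)>-\infty$. Assume that*
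$$\vartheta(\beta+dd^cu,x,r)\geq\gamma,\qquad0<r<1,\quad0<\gamma\leq\tfrac12 .$$
*Then there exists $\Psi\in\operatorname{PSH}(Y,\beta+C\omega)$ such that*
$$\int_Ye^{\Psi-u}dV\leq C\qquad\text{and}\qquad\Psi(x)\geq u(x)+\gamma\log(1/r).$$

The point is that $C$ does not depend on $\beta$.

*Proof.* Let $U_i\supset U_i'\supset U_i''$ be the balls of radii $3,2,1$ in the $i$-th chart, for $1\leq i\leq N$. Let $\rho_i$ be a potential of $\beta$ on $U_i$. We may assume that $\vartheta$ is computed in the first chart, so that $x\in U_1''$.

*Step 1.* In this step we construct a local peak.

There is a line through $x$ on which the Riesz measure of $v:=\rho_1+u$ has mass at least $\gamma$ in the disc $|t|<r$, where $t$ is a coordinate centred at $x$. Choose a smaller measure $\sigma$ of mass $\gamma$ on this disc. On the line, write $v=v_1+p$, where $p(t):=\int\log|t-\zeta|\,d\sigma(\zeta)$ and $v_1$ is subharmonic. Both are finite at $0$, and $p(0)\leq\gamma\log r$. By Jensen's inequality,
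$$e^{-2p(t)}\leq\gamma^{-1}\int|t-\zeta|^{-2\gamma}d\sigma(\zeta),$$
so $e^{-2p}$ has integral at most $C$ over the part of the line in $U_1$.

Theorem 2.1 gives a holomorphic $f$ on this disc with $f(0)=e^{v_1(0)}$ and $\int|f|^2e^{-2v_1}\leq C$. Thus $\int|f|e^{-v}\leq C$. By the $L^1$ case of Theorem 2.1, $f$ extends to $\tau\in\mathcal O(U_1)$ with
$$\int_{U_1}|\tau|e^{-\rho_1-u}\leq C,\qquad|\tau(x)|e^{-\rho_1(x)-u(x)}\geq r^{-\gamma}.$$

*Step 2.* Let $\mathcal P_i$ be the set of functions $P=e^{-\rho_i}\sum_a|f_a|$, with countably many $f_a\in\mathcal O(U_i)$, such that $\|P\|:=\int_{U_i}Pe^{-u}<\infty$. The series converges locally uniformly, so $\log P$ is $\beta$-psh unless $P=0$. In this step we show that for $P\in\mathcal P_i$ and every $l$ there exists $P'\in\mathcal P_l$ with
$$P\leq P'\ \text{ on }U_i'\cap U_l',\qquad\|P'\|\leq C_1\|P\|,\tag{4}$$
where $C_1\geq1$ depends only on the charts.

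Cover the closure of $U_i'\cap U_l'$ by finitely many polydiscs in the $l$-th chart whose triples are relatively compact in $U_i\cap U_l$. Consider one of them, with centre $c$, radius $\delta$ and triple $Q$. On $Q$ we have $\rho_i-\rho_l=\operatorname{Re}h$ with $h$ holomorphic. By Theorem 2.1, the function $f_ae^{-h}$ extends from the diagonal to a function
$$F(z,\zeta)=\sum_{b\in\mathbb N^n}F_b(z)(\zeta-c)^b$$
on $U_l\times Q$, whose $L^1$ norm with weight $e^{-(\rho_l+u)(z)}$ is at most $C\|e^{-\rho_i}|f_a|\|$. Cauchy's estimates give
$$|F_b(z)|\leq C(2\delta)^{-|b|}\int_Q|F(z,\cdot)| .$$
So $e^{-\rho_l}\sum_b\delta^{|b|}|F_b|$ has norm at most $C\|e^{-\rho_i}|f_a|\|$. On the small polydisc it dominates $e^{-\rho_l}|F(z,z)|=e^{-\rho_i}|f_a|$. Summing over $a$ and over the polydiscs gives (4).

*Step 3.* Finally, we glue.

Set $P_1^0:=e^{-\rho_1}|\tau|$ and $P_i^0:=0$ for $i>1$. Let $P_l^{k+1}\in\mathcal P_l$ be the sum over $i$ of the functions obtained from $P_i^k$ by (4). With $\lambda:=1/(2NC_1)$, set $R_l:=\sum_k\lambda^kP_l^k$. Then
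$$\sum_l\|R_l\|\leq2\|P_1^0\|,\qquad\lambda R_i\leq R_l\ \text{ on }U_i'\cap U_l' .$$
Choose smooth functions $\chi_i\leq0$ which vanish on $U_i''$ and equal $\log\lambda$ near $\partial U_i'$. Define
$$\Psi(y):=\max\{\log R_i(y)+\chi_i(y)\mid y\in U_i'\}.$$
Near a point of $\partial U_i'\cap U_l''$ the $i$-th term is dominated by the $l$-th. Hence $\Psi$ is $(\beta+C\omega)$-psh. Both estimates follow from Step 1. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Assume that $\Phi_\varepsilon(x)\leq\Phi(x)+M\varepsilon$ for all $\varepsilon>0$. If $u\in\operatorname{PSH}(Y,k\alpha)$ and $\vartheta(k\alpha+dd^cu,x,r)\geq\gamma$, with $0<r<1$ and $0<\gamma\leq\frac12$, then*
$$\gamma\log(1/r)\leq C(1+M)+D_x(u;k).$$

*Proof.* Constants are $(\alpha+\varepsilon\omega)$-psh for a fixed large $\varepsilon$, so
$$\Phi(x)\geq-C(1+M).\tag{5}$$
We may assume that $u(x)>-\infty$. For $\Psi$ as in Theorem 4.1, Lemma 3.2(b) and (1) give
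$$-CM\leq D_x(\Psi;k)\leq D_x(u;k)+C-\gamma\log(1/r).\qquad∎$$

*Proof of Theorem B.* *Step 1.* If $\alpha+dd^c\varphi_x$ does not vanish on $B(x,r)$, then Lemma 5.1 applies to $u=k\varphi_x$ and $\gamma=\frac12$ for large $k$. The deficit is zero, which proves (a).

*Step 2.* In this step we prove (b). Let $r=e^{-C(1+M)}$ be the radius from (a). The letter $\Lambda$ denotes constants of the form $e^{C(1+M)}$.

Let $\rho$ be a local potential of $\alpha$, and set $v_x:=\rho+\varphi_x$ and $F:=\rho+\Phi$. The function $v_x$ is pluriharmonic on $B(x,r)$ and at most $C$. By (5) and Harnack's inequality, $|v_x|\leq C(1+M)$ on $B(x,3r/4)$. Its first and second derivatives are therefore at most $\Lambda$ on $B(x,r/2)$.

Let $y\in\Omega\cap B(x,r/8)$ lie in the same unit ball as $x$. Set $h:=\varphi_x-\varphi_y$ and $\Gamma:=\|e^{\varphi_x}-e^{\varphi_y}\|_{L^2(\nu)}$. Evaluating (2) at $x$ and at $y$ gives
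$$h(x)\geq\Gamma^2/2,\qquad h(y)\leq-\Gamma^2/2.\tag{6}$$
On $B(x,r/2)$ the function $h$ is harmonic and $|h|\leq\Lambda|e^{\varphi_x}-e^{\varphi_y}|$. Since $\nu$ is admissible, Hölder's inequality bounds the $L^s(dV)$ norm of $h$ on this ball by $\Lambda\Gamma$, for a fixed small $s>0$. For harmonic $h$, the function $|h|^s$ satisfies the mean value inequality up to a constant [FS72, §9, Lemma 2]. Hence $|\nabla h|\leq\Lambda\Gamma$ on $B(x,r/8)$.

Now (6) gives $\Gamma^2\leq h(x)-h(y)\leq\Lambda\Gamma|x-y|$. Therefore
$$\Gamma\leq\Lambda|x-y|,\qquad\sup_{B(x,r/8)}\big(|h|+|\nabla h|\big)\leq\Lambda|x-y|,\tag{7}$$
and
$$0\leq F(y)-v_x(y)=-h(y)\leq\Lambda|x-y|^2.$$
So $F$ is differentiable, with $\nabla F(x)=\nabla v_x(x)$. Finally,
$$|\nabla F(x)-\nabla F(y)|\leq|\nabla v_x(x)-\nabla v_x(y)|+|\nabla h(y)|\leq\Lambda|x-y| .$$

*Step 3.* Assume that $\alpha+dd^c\psi\geq\delta\omega$ with $\delta>0$, and normalise $\psi$ to lie in $\mathcal S_0$. For $\varphi\in\mathcal S_\varepsilon$ we have $(\delta\varphi+\varepsilon\psi)/(\delta+\varepsilon)\in\mathcal S_0$. Thus $\Phi_\varepsilon\leq\Phi+\varepsilon(C-\psi)/\delta$, and the last assertion follows. ∎

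**Example 5.2.** We construct a smooth volume form $\nu$ on $\mathbb P^1$ such that, for the Fubini–Study form $\alpha$ of degree one, $\Phi$ is not $C^2$. This is a case of Theorem A, with $\deg\Delta=3$.

*The measure.* Set
$$U_0:=\tfrac12\log(1+|z|^{-2})-\tfrac12(1+|z|^2)^{-1}>0.$$
Then $dd^cU_0+\delta_0$ has density $\frac2\pi(1+|z|^2)^{-3}$. Let $\chi$ be a cut-off function, radial about $1$, equal to $1$ near $1$ and supported in $|z-1|<\frac12$. On this disc replace $U_0$ by a regularised maximum of $U_0+\eta\chi\log|z-1|$ and $\eta|z-1|^2$, with $\eta$ small.

The resulting function $U\geq0$ vanishes only at $1$, and $U\to U_0$ with dominated convergence as $\eta\to0$. The measure $\mu:=dd^cU+\delta_0$ is a smooth positive probability measure. Take $\nu:=(1+|z|^2)\mu$.

Then $F:=\Phi+\frac12\log(1+|z|^2)$ is the supremum of the subharmonic functions $v\leq\log^+|z|+O(1)$ with $\int e^{2v}d\mu\leq1$. If $v(0)>-\infty$, the Riesz representation gives
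$$\int v\,d\mu=v(0)+\int U\,dd^cv.\tag{8}$$
So the extremal function at $0$ is $v=0$. In particular $F(0)=0$ and $F\geq0$.

We use the norm of $L^2(\mu)$. Green's formula gives $\kappa:=\||z|\|^2=\frac2\pi\int U$, and $\|\operatorname{Re}(bz)\|^2=\kappa|b|^2/2$. It also shows that $\ell:=\log|1-z|+c\operatorname{Re}z$ is orthogonal to all $\operatorname{Re}(bz)$ for
$$c=-\int U\operatorname{Re}\tfrac1{z-1}\Big/\int U .$$
As $\eta\to0$, this tends to $\int_{|z|<1}U_0/\int U_0<1$. Fix $\eta$ such that $c':=1-c>0$. Then $\partial_x\ell(0)=-c'$.

*Upper bound on the positive axis.* Let $v_t$ be extremal at $t>0$, and set $y_t:=e^{v_t}-1$. By (7), $\|y_t\|=O(t)$, and $v_t$ is harmonic and $O(t)$ on a fixed disc around $0$. Since $v_t\leq y_t$ and $y_t$ is subharmonic, every sequence $t\downarrow0$ has a subsequence along which $v_t/t$ converges to a subharmonic function $g$, in $L^1_{\rm loc}$ and almost everywhere. As $\int(1+y_t)^2d\mu=1$, Fatou's lemma gives
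$$-\int v_t\,d\mu=\int\big(\tfrac12y_t^2+y_t-\log(1+y_t)\big)d\mu\geq t^2\|g\|^2+o(t^2),$$
with $g\in L^2(\mu)$. Also $0\leq F(t)=v_t(0)+t^2\partial_xg(0)+o(t^2)$.

By (8), both $v_t(0)$ and $\int U\,dd^cv_t$ are $O(t^2)$. So $g(0)=0$ and $g$ is harmonic off $1$. Since $g\in L^2(\mu)$, we have $g=s\ell+\operatorname{Re}(bz)$ with $s\geq0$. Therefore
$$F(t)/t^2\leq\partial_xg(0)-\|g\|^2+o(1)\leq\frac1{2\kappa}+o(1).$$

*Lower bound on the negative axis.* For small $s>0$ write $g:=s\ell-\kappa^{-1}\operatorname{Re}z=s\log|1-z|+b\operatorname{Re}z$. Consider
$$v:=(1-st)\log|1+btz|+st\log|1-z| .$$
By (8), $\int v\,d\mu=O(t^4)$. Moreover $\int(e^{2v}-1-2v)d\mu=2t^2\|g\|^2+o(t^2)$. Indeed, dominated convergence applies on $|z|\leq1/(2(|b|+1)t)$, and the complement contributes $O(t^4)$. Evaluating the normalisation of $v$ at $-t$ gives
$$\liminf_{t\downarrow0}F(-t)/t^2\geq\frac1{2\kappa}+sc'-s^2\|\ell\|^2>\frac1{2\kappa}.$$
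Hence $F$ is not twice differentiable at $0$.

# Part 3. Minimal models

In this part $Z$ is a normal projective variety such that $(Z,\Delta_Z)$ is klt for some effective $\mathbb Q$-divisor $\Delta_Z$. We fix a very ample divisor $H$ with a Fubini–Study metric of curvature $\theta$. We omit pullbacks of $H$ and $\theta$ from the notation.

## 6. Extension from a klt point

Assume that $n:=\dim Z\geq1$, and fix $x\in Z$ and $e_0\in H^0(Z,H)$ with $|e_0(x)|=1$.

### 6.1. The resolution

Choose a projective log resolution $\pi\colon Y\to Z$ of $(Z,\Delta_Z)$ and $\mathfrak m_x$; it may be taken to dominate any given resolution. Write $\mathfrak m_x\mathcal O_Y=\mathcal O_Y(-E_x)$ and $K_Y+\Delta_Y=\pi^*(K_Z+\Delta_Z)$. We may assume that there is an effective $\pi$-antiample divisor $E_0$ such that all these divisors together have simple normal crossings.

Let $G$ be $E_x$ plus a small rational multiple of $E_0$, with the coefficients along $E_x$ slightly perturbed. Then $-G$ is $\pi$-ample, and we can arrange that the log canonical threshold $c$ of $G$ with respect to $(Y,\Delta_Y)$ is computed by a single component $V$, with $\pi(V)=x$. Write $\Delta_Y+cG=V+B-P$, where $B$ is the fractional part. Then $P$ is an effective $\pi$-exceptional integral divisor, and $V$ occurs in neither $B$ nor $P$. For a large integer $b$,
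$$K_Y+V+B+A\sim_{\mathbb Q}bH+P\quad\text{with $A$ an ample $\mathbb Q$-divisor.}\tag{9}$$

Fix a Kähler form $\omega\in\{A\}$, and smooth metrics for which $|s_V|,|s_B|,|s_P|\leq1$. Choose $dV$, viewed as a metric on $-K_Y$, so that (9) holds for the curvature forms. Set
$$\ell:=\log|s_V|,\qquad\chi_t:=\ell+\delta|\ell-t|,\qquad d\lambda:=|s_P|^2|s_B|^{-2}dV .$$
Here $0<\delta<1$ is so small that $\pm\delta\,\Theta(V)\leq\omega/3$.

Let $Y_x:=\pi^{-1}(x)$. Since $Z$ has rational singularities, $R^1\pi_*\mathcal O_Y=0$, and the exponential sequence gives $H^1(Y_x,\mathbb R)=0$. Hence, if $U$ is the intersection of $Z$ with a small ball around $x$, then $W=\pi^{-1}(U)$, which retracts onto $Y_x$, satisfies
$$H^1(W,\mathcal O)=H^1(W,\mathbb R)=0,\qquad\dim H^2(W,\mathbb R)<\infty.\tag{10}$$
In particular, pluriharmonic functions on $W$ are real parts of holomorphic functions on $U$.

**Lemma 6.1.** *Let $\psi_j\in\operatorname{PSH}(Y,n_j\theta+\omega)$ with $n_j\in\mathbb N$. Assume that the currents $n_j\theta+\omega+dd^c\psi_j$ have bounded mass on a neighbourhood of $Y_x$. Then, after passing to a subsequence, there are frames $e_j$ of $n_jH$ on a fixed neighbourhood $U$ of $x$ such that $\psi_j-\log|e_j|$ converges in $L^1_{\rm loc}(\pi^{-1}(U))$.*

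*Proof.* Take a small $U$ as in (10), and a locally finite cover of $W$ by small balls $W_a$. A closed positive current of bounded mass on a ball has a potential of bounded $L^1$ norm on a smaller ball. So on $W_a$ we can write
$$\psi_j-n_j\log|e_0|=v_{j,a}+p_{j,a},$$
with $p_{j,a}$ pluriharmonic and, along a subsequence, $v_{j,a}$ convergent in $L^1_{\rm loc}$. The coboundaries $p_{j,a}-p_{j,a'}=v_{j,a'}-v_{j,a}$ then converge locally uniformly.

By (10), the sheaf $\mathcal O/\mathbb R$ of pluriharmonic functions has finite-dimensional $H^1$. Hence the Čech coboundary map has closed image. By the open mapping theorem, our coboundaries are those of a convergent sequence of cochains $(q_{j,a})$. The functions $p_{j,a}-q_{j,a}$ glue to $\operatorname{Re}h_j$ with $h_j\in\mathcal O(U)$. Take $e_j:=e^{h_j}e_0^{n_j}$. ∎

### 6.2. The estimate

We need to extend sections from $x$ with weights which may be $-\infty$ there.

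**Lemma 6.2.** *Let $\psi\in\operatorname{PSH}(Y,m\theta+\omega/3)$ with $m\in\mathbb N$. Let $e$ be a frame of $(m+b)H$ near $x$, let $W$ be a neighbourhood of $V$ on which it is defined, and set $w:=\psi-\log|e|$. Let $t\leq0$. Then there exists $F\in H^0(Z,(m+b)H)$ with $F(x)=e(x)$ and*
$$\int_Y|F|^2e^{-2\psi}d\lambda\leq2\int_We^{-2w-2\chi_t}d\lambda+C_We^{2\delta t}\int_We^{-2w}d\lambda,\tag{11}$$
*provided that the right-hand side is finite. The constant $C_W$ does not depend on $m,\psi,e,t$.*

*Proof.* *Step 1.* Set $M:=(m+b)H+P-K_Y$. Since $P$ is exceptional, the sections of $K_Y+M$ are the products $Fs_P$ with $F\in H^0(Z,(m+b)H)$. Let
$$I(t):=\inf\Big\{\int_Y|F|^2e^{-2\psi-2\chi_t}d\lambda\ \Big|\ F(x)=e(x)\Big\}.$$
By (9), both weights $\psi+\log|s_B|+(1\pm\delta)\ell$ define metrics on $M$ with curvature at least $\omega/3$.

Let $\kappa$ be a cut-off function supported in $W$ and equal to $1$ near $V$. By the $L^2$ estimate of [Dem82], we can solve $\bar\partial g=\bar\partial\kappa\cdot es_P$ with
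$$\int_Y|g|^2|s_B|^{-2}e^{-2\psi-2(1+\delta)\ell}dV\leq C_W\int_We^{-2w}d\lambda .$$
Then $g$ is holomorphic near $V$ and vanishes on $V$. So $\kappa es_P-g=Fs_P$ with $F(x)=e(x)$. Since $\chi_t\geq(1+\delta)\ell-\delta t$, the number $I(t)$ is at most the right-hand side of (11).

*Step 2.* As $\chi_0\leq0$, it remains to show that $I(0)\leq I(t)$.

For $\tau\in\mathbb C$, the function $\chi_{\operatorname{Re}\tau}$ is the maximum of $(1\pm\delta)\ell\mp\delta\operatorname{Re}\tau$. Thus $\psi+\log|s_B|+\chi_{\operatorname{Re}\tau}$ defines a semipositively curved metric on $Y\times\mathbb C$. For such a metric, the logarithm of the fibrewise Bergman kernel of $K_Y+M$ is psh [BP08, Theorem 0.1]; here the kernel depends continuously on $\tau$. At a point of $V\setminus\operatorname{Supp}P$ it is a constant multiple of $1/I$. Hence $-\log I$ is convex.

Near a general point of $V$, apply the mean value inequality on transversal annuli with radii $e^{t-1}$ and $e^t$. As $F$ is constant on $V$, this bounds $I(t)$ from below by a positive number as $t\to-\infty$. A convex function which is bounded from above near $-\infty$ is non-decreasing. So $I(0)\leq I(t)$. ∎

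**Proposition 6.3.** *There exist $\eta>0$ and $C$ with the following property. Let $\psi_j\in\operatorname{PSH}(Y,m_j\theta+\omega/3)$, and let $e_j$ be frames of $(m_j+b)H$ on a fixed neighbourhood of $x$. Assume that $\psi_j-\log|e_j|$ converges in $L^1_{\rm loc}$ near $V$ to a quasi-psh function $w$.*

*(a) If the Lelong numbers of $w$ at the points of $V$ are at most $\eta$, then for large $j$ there are sections $F_j$ with $F_j(x)=e_j(x)$ such that $\int|F_j|^2e^{-2\psi_j}d\lambda$ is bounded.*

*(b) If $w|_V\not\equiv-\infty$ and $w|_V\in\operatorname{PSH}(V,\eta\omega)$, then for large $j$ there are such sections with*
$$\int|F_j|^2e^{-2\psi_j}d\lambda\leq Ce^{-2\sup_Vw}.$$

It is essential that $C$ does not depend on the size of the neighbourhood.

*Proof.* Choose $q$ so large that $e^{-2\chi_0}|s_B|^{-2}\in L^{q'}$ for the conjugate exponent $q'$. For small $\eta$, the Lelong numbers of $w$ on $V$, and in case (b) those of $w|_V$, are at most $1/(2q)$. By (S), for small $W$ and fixed $t$, the right-hand side of (11) for $(\psi_j,e_j)$ converges to the same expression for $w$. Taking $t=0$ gives (a).

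For (b), cover $V$ by finitely many fixed polydiscs with coordinates $(s,y)$, in which $V=\{s=0\}$ and $B$ is given by monomials in $y$. As $r\to0$, the functions $w(rs,y)$ converge to $w(0,y)$ in $L^1_{\rm loc}$. Indeed, their circle means in $s$ converge to $w(0,y)$, and every limit is at most $w(0,y)$ by upper semicontinuity.

By (S), the integrals of $e^{-2w}|s|^{-2}|s_B|^{-2}$ over the shells $r/e<|s|<r$ have upper limit at most
$$C\int_Ve^{-2w}|s_B|^{-2}\leq Ce^{-2\sup_Vw}.$$
The last inequality holds for small $\eta$, by Hölder's inequality and the uniform Skoda estimate on $V$.

We shrink $W$ so that this bound holds on every shell $e^{i-1}<|s|<e^i$, $i\in\mathbb Z$, which meets $W$. On such a shell $e^{-2\chi_t}\leq C|s|^{-2}e^{-2\delta|i-t|}$. Summing over $i$, we get
$$\int_We^{-2w-2\chi_t}d\lambda\leq Ce^{-2\sup_Vw}\quad\text{for all }t.$$
Now fix $t$ so negative that the second term in (11) is at most $e^{-2\sup_Vw}$, and let $j\to\infty$. ∎

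## 7. A uniform bound theorem

We keep the notation of Section 6. Let $\nu$ be admissible on $Y$, and let $\alpha=\theta/m_0$ for a positive integer $m_0$. Constants are $\alpha$-psh, so $\Phi$ is bounded. Set $u_y:=m_0\varphi_y\in\operatorname{PSH}(Y,\theta)$ and
$$D_y[\Psi,m]:=D_y(\Psi;mm_0)=\int\Psi\,d\mu_y-\Psi(y)+m\kappa_y,\tag{12}$$
where $\kappa_y:=u_y(y)-\int u_y\,d\mu_y$. The numbers $\kappa_y$ are bounded, because $te^{2t}$ is bounded for $t\leq C$.

**Theorem 7.1.** *There exist a neighbourhood $U$ of $x$ and a constant $C$ with the following property. Let $y\in\pi^{-1}(U)$, $m>0$ and $\Psi\in\operatorname{PSH}(Y,m\theta+\omega)$ satisfy $D_y[\Psi,m]\leq0$. Then $D_y[\Psi,m]\geq-C$, and $m\theta+\omega+dd^c\Psi$ has mass at most $C$ on $\pi^{-1}(U)$.*

*Proof.* Assume otherwise. Then there are points $y_j\to y_\infty\in Y_x$ and positive currents $T_j=m_j\theta+\omega+dd^c\Psi_j$ with $D_j:=D_{y_j}[\Psi_j,m_j]\leq0$, such that either $D_j\to-\infty$, or the mass of $T_j$ tends to infinity on every neighbourhood of $Y_x$.

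Fix a small $r>0$. We pass to subsequences freely. *The constants $C$ below do not depend on $r$*, although the index from which an estimate holds may depend on it.

*Step 1.* In this step we rescale the potentials.

Cover $Y_x$ by finitely many balls $B(a,r/2)$ with $a\in Y_x$. Fix $0<\eta_0\leq\frac16$ with $4^{n-1}\eta_0\leq\eta$, and set
$$M_j:=\max\{1,\max_a\vartheta(T_j,a,r)\},\quad k_j:=\frac{\eta_0}{M_j},\quad\psi_j:=k_j\Psi_j,\quad n_j:=\lceil k_jm_j\rceil .$$
Then $\psi_j\in\operatorname{PSH}(Y,n_j\theta+k_j\omega)$. By Lemma 6.1 there are frames $e_j$ of $n_jH$ such that
$$v_j:=\psi_j-\log|e_j|\longrightarrow v$$
near $Y_x$. By the choice of $k_j$, the Lelong numbers of $v$ on $Y_x$ are at most $\eta$.

For $c\in\mathbb N$, $p>0$ and $F\in H^0(Z,(n_j+c)H)$, set
$$\|F\|_p:=\Big(\int_Y|F|^pe^{-p\psi_j}dV\Big)^{1/p}.$$
If $\|F_j\|_p$ is bounded, then by (H) the sections $F_j/e_j$ of $cH$ subconverge uniformly near $Y_x$. By Lemma 3.2(a) and (12),
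$$(\log|F|-\psi_j)(y_j)\leq\int(\log|F|-\psi_j)\,d\mu_{y_j}+k_jD_j+(n_j+c-k_jm_j)\kappa_{y_j}.$$
With (1) this gives
$$|F/e_j|(y_j)\leq C\,e^{k_jD_j+v_j(y_j)}\|F\|_p,\qquad C=C(c,p).\tag{13}$$
A negative power of $|s_P|$ is integrable, so for small $p$ we also have $\|F\|_p^2\leq C\int|F|^2e^{-2\psi_j}d\lambda$.

*Step 2.* In this step we move (13) to the point $x$.

Proposition 6.3(a), applied with the frames $e_je_0^b$, gives sections $F_j$ with $|F_j/e_j|(x)=1$ and $\|F_j\|_p$ bounded. By equicontinuity, $|F_j/e_j|(y_j)\to1$. So $k_jD_j+v_j(y_j)$ is bounded from below by (13). Both summands are bounded from above, hence both are bounded.

It follows that $k_j\to0$ in either of our two cases. Thus $v$ is psh, and so it is constant on the compact connected fibre $Y_x$. This constant is finite, since $v(y_\infty)\geq\limsup v_j(y_j)$. After rescaling the frames, $v=0$ on $Y_x$. As $D_j\leq0$, (13) and (H) give
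$$\|F_j\|_p\leq R\ \text{ for large }j\ \text{ and }\ F_j/e_j\to F\quad\Longrightarrow\quad|F(x)|\leq CR.\tag{14}$$
Now Proposition 6.3(b) applies. It gives $\sigma_j\in H^0(Z,(n_j+b)H)$ with
$$\|\sigma_j\|_p\leq C,\qquad\sigma_j/e_j\to\sigma,\qquad|\sigma(x)|=1 .$$

*Step 3.* Fix $N$, $c$ and a small $p$, and trivialise $H$ by $e_0$. In this step we show that if $F_j\in H^0(Z,(n_j+c)H)$, $\|F_j\|_p\leq C$ and $F_j/e_j\to F$, then the class of $F/\sigma$ in $\mathcal O_{Z,x}/\mathfrak m_x^N$ has norm at most $C$.

Let $\mathfrak a_i\subseteq\mathcal O_{Z,x}$ be the ideal of germs vanishing to order at least $i$ along $V$. By Izumi's theorem [HS01], $\mathfrak a_{i_0}\subseteq\mathfrak m_x^N$ for some $i_0$. After multiplying $F_j$ by a power of $e_0$, we may assume that $H^0(Z,(c-b)H)$ surjects onto $\mathcal O_{Z,x}/\mathfrak a_{i_0}$. For $i<i_0$ choose a subspace $S_i$ mapping isomorphically onto $\mathfrak a_i/\mathfrak a_{i+1}$, with the norm $\|Q\|:=\sup_V|Q/s_V^i|$. Write
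$$F_j/\sigma_j\equiv\sum_{i<i_0}Q_{i,j}\pmod{\mathfrak a_{i_0}},\qquad Q_{i,j}\in S_i .$$
Then $Q_{i,j}$ converges to some $Q_i$. We prove by induction on $i$ that $\|Q_i\|\leq C$. We may assume that $Q_i\neq0$.

The section $G_j:=F_j-\sigma_j\sum_{i'<i}Q_{i',j}$ vanishes to order at least $i$ along $V$. By the inductive hypothesis, $\|G_j\|_p\leq C$ for large $j$. For small $\epsilon>0$, independent of $r$ and $j$,
$$\psi_j':=(1-\epsilon)\psi_j+\epsilon\log|G_j/s_V^i|\in\operatorname{PSH}\big(Y,(n_j+1)\theta+\omega/3\big).$$
The functions $\psi_j'-\log|e_je_0^{b+1}|$ converge near $V$, and the limit restricts on $V$ to $\epsilon\log|Q_i/s_V^i|$. This is $\eta\omega$-psh for small $\epsilon$. Proposition 6.3(b) gives sections $F_j'$ with
$$|F_j'/e_j|(x)=1,\qquad\int|F_j'|^2e^{-2\psi_j'}d\lambda\leq C\|Q_i\|^{-2\epsilon}.$$
We apply Hölder's inequality to the product
$$|F_j'|e^{-\psi_j}=\big(|F_j's_P|e^{-\psi_j'}\big)\cdot\big(|G_j|e^{-\psi_j}\big)^\epsilon\cdot|s_V|^{-i\epsilon}|s_P|^{-1}.$$
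This gives $\|F_j'\|_{p'}\leq C\|Q_i\|^{-\epsilon}$ for a fixed $p'>0$. By (14), $1\leq C\|Q_i\|^{-\epsilon}$, which completes the induction.

*Step 4.* Finally, we produce a section which violates Step 3.

Since $k_j\to0$, we may assume that $\vartheta(k_jT_j,a,r)=\eta_0$ for a fixed $a$. As $v_j\to v$ in $L^1_{\rm loc}$ and $v(a)=0$, the mean value inequality gives points $a_j\to a$ with $\liminf v_j(a_j)\geq0$. For large $j$,
$$\vartheta(k_jT_j,a_j,2r)\geq\gamma:=4^{1-n}\eta_0 .$$
Theorem 4.1 gives $\Psi_j'\in\operatorname{PSH}(Y,n_j\theta+C\omega)$ with
$$\int e^{\Psi_j'-\psi_j}dV\leq C,\qquad\Psi_j'(a_j)\geq\psi_j(a_j)-\gamma\log(2r).$$

Fix an effective divisor $E$ and an integer $c$, independent of $r$, such that $cH-E$ is ample enough for Theorem 2.2. We obtain $\tau_j\in H^0(Y,(n_j+c)H-E)$ with $|\tau_j(a_j)|=e^{\Psi_j'(a_j)}$ and $\int|\tau_j|^2e^{-2\Psi_j'}dV\leq C$. By Hölder's inequality, $|\tau_j|e^{-\psi_j}$ has $L^{2/3}$ norm at most $C$. Hence $\tau_j/e_j\to\tau$ near $Y_x$, and
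$$|\tau(a)|\geq(2r)^{-\gamma}.\tag{15}$$

Let $\mathfrak b:=(\pi_*\mathcal O_Y(-E))_x$. By the Artin–Rees lemma, $\mathfrak b\cap\mathfrak m_x^N\subseteq\mathfrak m_x\mathfrak b$ for some $N$. The linear map $g\mapsto(g/s_E)|_{Y_x}$ on $\mathfrak b$ vanishes on $\mathfrak m_x\mathfrak b$. It therefore factors through a subspace of the finite-dimensional space $\mathcal O_{Z,x}/\mathfrak m_x^N$. Step 3 applied to $F_j=s_E\tau_j$ now gives $|\tau(a)|\leq C$. For small $r$ this contradicts (15). ∎

**Corollary 7.2.** *(a) On any projective resolution $Z'$ of $Z$, with a Kähler form $\omega'$ and an admissible measure, there exists $C$ such that $D_y[\Psi,m]\geq-C$ for all $y\in Z'$, $m>0$ and $\Psi\in\operatorname{PSH}(Z',m\theta+\omega')$.*

*(b) In Theorem 7.1, $\theta+dd^cu_y$ vanishes on $\pi^{-1}(U)$ for all $y\in\pi^{-1}(U)$.*

*Proof.* For (a), choose for each $x$ the resolution $Y$ to dominate $Z'$. A fixed positive multiple of the pullback of $\omega'$ is at most $\omega$, and the deficit is homogeneous. So Theorem 7.1 gives the bound over a neighbourhood of $x$, and we conclude by compactness.

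For (b), apply Theorem 7.1 to $\Psi=mu_y$, whose deficit is zero, and let $m\to\infty$. ∎

## 8. Proof of Theorem A

From now on $Y$ is the manifold in Theorem A. Let $f\colon Y\to Z$ be the fibration defined by $L$. By [Amb05, Theorem 0.2], the base of a fibration over which the adjoint divisor of a projective klt pair is $\mathbb Q$-linearly trivial carries a klt boundary. So $Z$ is as at the beginning of this part.

Write $m_0L\simeq H$ with $H$ very ample. A change of the metric on $L$ multiplies $\nu$ by a smooth positive function and adds the same smooth function to all potentials. We may thus assume that $\alpha=\theta/m_0$, and we use the notation (12).

**Lemma 8.1.** *Let $g\colon Y'\to Z'$ be a surjective morphism of projective manifolds. Let $f_1,\dots,f_k$ be holomorphic functions near $y_0\in Y'$ which are linearly independent on the germ of the fibre of $g$ through a general point. Then $y_0$ has a neighbourhood $O$ such that for each $q<\infty$ the functions*
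$$\log\Big|\sum_i(c_i\circ g)f_i\Big|$$
*are bounded in $L^q(O)$, uniformly over measurable maps $c$ from $Z'$ to the unit sphere of $\mathbb C^k$.*

*Proof.* Let $d$ be the relative dimension. The case $d=0$ is clear, as then $k=1$. The kernel of $dg$ is coherent, so near $y_0$ there are $d$ holomorphic vector fields tangent to the fibres and generically independent. Let $\Theta_t$ be the composition of their flows, for $t$ in a small polydisc $Q\subseteq\mathbb C^d$.

For general $y$, the functions $t\mapsto f_i(\Theta_ty)$ are linearly independent. Hence there are $t_1,\dots,t_k\in\frac12Q$ such that $\mathcal W(y):=\det\big(f_i(\Theta_{t_l}y)\big)$ is not identically zero.

Fix $y$ with $\mathcal W(y)\neq0$ and a unit vector $c$. The psh function $t\mapsto\log|\sum c_if_i(\Theta_ty)|$ is at most $C$ on $Q$. By Cramer's rule, its supremum on $\frac12Q$ is at least $\log|\mathcal W(y)|-C$. So its norm in $L^q(\frac12Q)$ is at most $C(1+|\log|\mathcal W(y)||)$.

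Take $c=c(g(y))$, which is unchanged along the flows, and integrate the $q$-th power over a neighbourhood $O_1$ of $y_0$. For small $Q$ and $O$, each $\Theta_t(O_1)$ contains $O$ and the Jacobians are bounded. Fubini's theorem finishes the proof. ∎

*Proof of Theorem A.* *Step 1.* In this step we prove (a). By Lemma 3.2(c), it suffices to bound $D_y[\Psi,m]$ from below for $y\in Y$, positive integers $m$ and $\Psi\in\operatorname{PSH}(Y,m\theta+\omega)$ with $\Psi(y)>-\infty$.

By Theorem 2.2 and (1), there are a fixed ample divisor $A$ and a section $\tau\in H^0(Y,mH+A)$ with
$$D_y[\log|\tau|,m]\leq D_y[\Psi,m]+C .$$
Choose a resolution $Z'\to Z$ on which the pullback of $f_*\mathcal O_Y(A)$, modulo torsion, is a vector bundle $\mathcal E$. Choose a resolution $Y'\to Y$ with a morphism $g\colon Y'\to Z'$. Then $\tau$ induces a section $\tilde\tau$ of $\mathcal E\otimes\mathcal O(mH)$, and $\tau$ is its image under the evaluation map $g^*\mathcal E\to\mathcal O_{Y'}(A)$.

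Fix a smooth metric on $\mathcal E$ and set $\Psi':=\log|\tilde\tau|$. Then $\Psi'\in\operatorname{PSH}(Z',m\theta+\omega')$ for a fixed Kähler form $\omega'$, and $\log|\tau|\leq\Psi'\circ g+C$ everywhere.

A general fibre of $g$ is irreducible, and the corresponding fibre of $\mathcal E$ injects into the sections of $A$ on it. So Lemma 8.1 applies to the images of local frames of $\mathcal E$. It shows that $\Psi'\circ g-\log|\tau|$ is bounded in every $L^q(Y')$, independently of $\tau$ and $m$. Its integral against $\mu_y$ is therefore at most $C$. For $y'\in Y'$ over $y$, Remark 3.3 and Corollary 7.2(a) give
$$D_y[\log|\tau|,m]\geq D_{g(y')}[\Psi',m]-C\geq-C .$$
If $Z$ is a point, the deficit of $\Psi'$ is zero. This proves $\Phi_\varepsilon\leq\Phi+C\varepsilon$ for all $\varepsilon>0$.

*Step 2.* By Step 1 and concavity, $\Phi_{\varepsilon+\varepsilon'}\leq\Phi_\varepsilon+C\varepsilon'$ for all $\varepsilon,\varepsilon'\geq0$. Theorem B, applied to the forms $\alpha+\varepsilon\omega$ with $\Omega=Y$, gives (b).

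*Step 3.* In this step we prove (c). Clearly $\Phi^{(m)}\leq\Phi$, with equality if $Z$ is a point. Since $H$ is basepoint free and $\Phi$ is bounded, we may assume that $m=lm_0$ is large. By compactness and Remark 3.3, we may work near a point $x\in Z$, on the resolution $\pi$ of Section 6.

Let $U$ be as in Corollary 7.2(b) and (10), and let $\pi(y)\in U$. Then $H$ has a frame $e$ on $U$ with $|e|=e^{u_y}$. Apply Lemma 6.2 with $t=0$, the weight $(l-b)u_y$ and the frame $e':=e^{l-b}e_0^b$. We get $F\in H^0(Z,lH)$ with $F(x)=e'(x)$ such that $|F|e^{-(l-b)u_y}$ has $L^p$ norm at most $C$, for a fixed $p>0$.

The functions $F/e'$ are thus equicontinuous near $x$. So $|F/e'|\geq\frac12$ on a neighbourhood $U'$ of $x$ independent of $y$ and $l$. For $\pi(y)\in U'$, the function $w:=\log|F|-m\varphi_y$ satisfies $w(y)\geq-C$.

Moreover, $\int e^{2sw}d\mu_y\leq C$ for a fixed small $s>0$. This follows from Hölder's inequality, since the factor $e^{2\varphi_y}$ in $\mu_y$ absorbs $e^{-2sbu_y}$. For $m\geq1/s$ we obtain
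$$\int|F|^{2/m}d\nu=\int e^{2w/m}d\mu_y\leq C^{1/ms}.$$
Normalising $F$ gives $\Phi^{(m)}(y)\geq\Phi(y)-C/m$.

*Step 4.* Finally, let $\sigma$ compute $\Phi^{(m)}(y)$. By (3) and (c), $D_y(\log|\sigma|;m)\leq C$. If $\sigma$ has a zero in $B(y,r)$, then Lelong's inequality gives $\vartheta([\operatorname{div}\sigma],y,2r)\geq4^{1-\dim Y}$. Lemma 5.1 and Step 1 bound $r$ from below, which proves (d). ∎

*Proof of Corollary 1.1.* Every closed positive current in $\{L\}$ dominates $[N]$ by [Laz24, Lemma 5.5(a)]. So the competitors for $\Phi$ and $\Phi^{(m)}$ are obtained by adding $\log|s_N|$ to the competitors for $L'$ and the measure $|s_N|^2\nu$. This measure is admissible by Lemma 2.3, and we apply Theorem A to $(X',\Delta')$. ∎
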